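# The regression F-test is rate doubly robust: a sharp dimension-free product bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia, Feng, Feng, Xu and Samworth bound the size error of the regression F-test by a power, 1/3 or 1/2, of a weighted minimum of two Wasserstein distances. These distances, $a$ and $b$, measure how far the errors and the design are from rotational invariance. We replace the minimum by a product and determine the optimal exponent, which is 2/3. For example, with an intercept and exchangeable errors, the size error is at most $C(ab)^{2/3}$ for an absolute constant $C$. The general theorem needs no symmetry, moment or leverage assumption.

## 1. Introduction

### 1.1 Setting

Consider a linear model whose $n\times p$ design $X$ has full column rank and is independent of the error vector $\varepsilon\ne0$. We test whether the last $p-p_0$ coefficients vanish, where $0\le p_0<p<n$.

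Let $P_1$ be the orthogonal projection onto the span of the first $p_0$ columns, let $P_1+P_2$ be the projection onto the span of all columns, and put $P_3=I-P_1-P_2$. Write $\mathbf P=(P_1,P_2,P_3)$ and $\xi=\varepsilon/|\varepsilon|$. Under the null hypothesis,
$$\mathsf F=\frac{|P_2\xi|^2/(p-p_0)}{|P_3\xi|^2/(n-p)},$$
with any convention for $0/0$. Let $D$ be the Kolmogorov distance between the law of $\mathsf F$ and $F_{p-p_0,n-p}$. It bounds the size error at every level.

Let $\xi^*$ be uniform on the sphere, and let $\mathbf P^*$ be a Haar-random rotation of a fixed triple of projections as above. Take two mutually independent couplings $(\xi,\xi^*)$ and $(\mathbf P,\mathbf P^*)$. With $E_j=P_j-P_j^*$, define their costs by
$$\hat a^2=\mathbb E|\xi-\xi^*|^2,\qquad \hat b^2=\sum_{j=1}^2\mathbb E\|E_j\|_{\rm F}^2,\qquad \hat\kappa^2=n\sum_{j=1}^2\mathbb E|E_j(\xi-\xi^*)|^2 .$$
Taking infima over couplings, put
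$$a=\inf\hat a,\qquad b=\inf\hat b,\qquad \omega=\inf(\hat a\hat b+\hat\kappa).$$
Thus $a$ and $b$ are quadratic Wasserstein distances. Each term in $\omega$ measures a product of the two displacements.

### 1.2 Previous results

The test is exact if $a=0$ or $b=0$; see Jensen [6], Wen, Wang and Wang [7], and [8, Proposition 1]. Box and Watson [2] argued by a permutation approximation that sensitivity to non-normal errors is governed by the non-normality of the regressors. Ali and Sharma [1] developed related expansions.

The best finite-sample bound in terms of $a$ and $b$ that I know is due to Xia, Feng, Feng, Xu and Samworth [8, Theorems 2 and 4]. Put
$$C_X=\frac np\|\mathbb E(P_1+P_2)\|_{\rm op},\qquad C_\varepsilon=n\|\mathbb E\xi\xi^\top\|_{\rm op},\qquad A_0=\min\{\sqrt{C_Xp}\,a,\ \sqrt{C_\varepsilon}\,b\},$$
and $k=\min(p-p_0,n-p)$. For $A_0\le1$, their bound is, up to absolute constants,
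$$D\le C\begin{cases}(\sqrt p\,A_0)^{1/3},&k=1,\\ k^{-1/4}(\sqrt p\,A_0)^{1/2},&k\ge2.\end{cases}\tag{1}$$
They prove that these exponents are optimal relative to an intermediate quantity, the $W_1$ distance of $(n|P_j\xi|^2)_{j\le3}$ from its nominal law. That does not imply optimality in terms of $a$ and $b$.

### 1.3 New results

In the next three statements, $C$ is an absolute constant.

**Theorem 1.** If $n-p_0\ge3$, then $D\le C\omega^{2/3}$.

**Corollary 2.** Suppose $n-p_0\ge3$.

- **(a)** Always, $D\le C(\sqrt n\,ab)^{2/3}$.
- **(b)** Suppose the law of $\xi$ or of $\mathbf P$ is invariant under a compact subgroup of $O(n)$ acting irreducibly, such as the signed permutations. Then $D\le C(ab)^{2/3}$.
- **(c)** Always, $D\le CA_0^{2/3}$. This also holds when $n-p_0=2$.

Part (c) shows that we improve (1) for every $n,p,p_0$, up to an absolute constant. The main gain is the product. If $a=b=\epsilon$ in (b), we obtain $\epsilon^{4/3}$, whereas (1) gives at best $\epsilon^{1/3}$ or $\epsilon^{1/2}$.

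If the null model contains an intercept, we may centre all variables and apply these results in $\mathbf 1^\perp$, provided the centred error vector is nonzero. Permutations act irreducibly on $\mathbf 1^\perp$. So (b), with $a,b$ computed there, holds whenever the errors or the rows of $X$ are exchangeable. This gives a finite-sample form of the Box–Watson principle.

**Corollary 3.** Suppose the null model contains an intercept, the rows $x_i\in\mathbb R^{p-1}$ of remaining covariates are i.i.d., and the errors are i.i.d. and almost surely not all equal. If $n\ge p+3$, then
$$D\le C\Big(\frac{n}{n-p-2}\Big)^{1/3}\Big\{W_2\big(x_1,N(0,I_{p-1})\big)\;W_2\big(\varepsilon_1,N(0,1)\big)\Big\}^{2/3}.$$

**Theorem 4 (sharpness).** In (i), (iii) and (iv), $c>0$ is absolute.

- **(i)** For all $n,p,p_0$ and $0<\epsilon\le1$, there is a model with $\omega\le\epsilon$ and $D\ge c\epsilon^{2/3}$. If $p_0\le n/2$, it also satisfies $\sqrt n\,ab\le\epsilon$.
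- **(ii)** Fix a level and dimensions with $n-p_0\ge3$. For any deterministic design, there are error laws with $a\downarrow0$ whose size exceeds the level by at least $c'a^{2/3}$. For any finitely supported law of $\xi$, there are designs with $b\downarrow0$ and excess at least $c'b^{2/3}$. Here $c'>0$ depends on the fixed data.
- **(iii)** For $(n,p,p_0)=(3,1,0)$ and arbitrarily small $\epsilon$, there are models with $a,b\le\epsilon$ and $D\ge c\epsilon^{4/3}$.
- **(iv)** For $(n,p,p_0)=(2,1,0)$ and arbitrarily small $\epsilon$, there are models with $a,b\le\epsilon$ and $D\ge c\epsilon$.

Thus $\sup\{D:\omega\le\epsilon\}\asymp\epsilon^{2/3}$, uniformly over dimensions with $n-p_0\ge3$. By (iv), the dimension hypothesis cannot simply be deleted. I do not prove a product bound when $n-p_0=2$ and $n\ge3$, and I have not computed $C$.

### 1.4 Method

Since the test is exact when either argument is rotationally invariant, its size error is the mean of a mixed second difference. Section 2 bounds such differences when each argument has two real parameters. Sections 3 and 4 reduce the F-test to that case without losing any dimensional factor.

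The $L^2$ argument in Section 2 is inspired by the Fourier approach to distance and incidence problems of Falconer [3] and Iosevich, Jorati and Łaba [5]. It uses Hörmander's oscillatory integral estimate [4], a large-sieve inequality, Carlson's inequality and Esseen smoothing. We derive the forms we need.

Implied constants are absolute unless stated otherwise. We write $H=\mathbf 1_{(0,\infty)}$.

## 2. A planar inequality

Let $Q=[-1,1]^2$. Norms in this section use Lebesgue measure, and implied constants may depend on $K$.

**Proposition 5.** Let $\Phi(s,t)=s_1+t_1+\Psi(s_2,t_2)$. Assume that on $[-2,2]^2$ the derivatives of $\Psi$ of orders 1 to 4 are bounded by $K$, and $|\partial_{s_2}\partial_{t_2}\Psi|\ge1/K$. Let $w\ge0$ be supported in $Q\times Q$, with $\|w\|_{C^5(\mathbb R^4)}\le K$.

Let $U,V,W:Q\times Q\to\mathbb R$ and $\alpha,\beta:Q\to[0,\frac14]$ be Borel. Assume that $U(s,\cdot)$ has supremum norm and Lipschitz constant at most $\beta(s)$, and that $V(\cdot,t)$ has both at most $\alpha(t)$. Put
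$$\Delta=H(\Phi+U+V+W)-H(\Phi+U)-H(\Phi+V)+H(\Phi).$$
Then
$$\Big|\iint w\Delta\,ds\,dt\Big|\lesssim\big(\|\alpha\|_2\|\beta\|_2+\|W\|_2\big)^{2/3}.$$

No regularity of $U$ in $s$, or of $V$ in $t$, is assumed.

**Proof.** *Step 1: reductions.* Extend $U$ continuously to $t_1\in\mathbb R$, constant on each side of $[-1,1]$. By contraction, there is a unique Borel solution $\tilde U(s,t_2)$ of
$$\tilde U=U\big(s,(-s_1-\Psi(s_2,t_2)-\tilde U,\ t_2)\big).$$
It is bounded by $\beta$, is $O(\beta)$-Lipschitz in $t_2$, and satisfies $|U-\tilde U|\le\beta|\Phi+\tilde U|$. In particular $H(\Phi+U)=H(\Phi+\tilde U)$. Define $\tilde V(s_2,t)$ symmetrically. For $Z=\Phi+\tilde U+\tilde V$ we get
$$|\Phi+U+V-Z|\le\tfrac12|Z|+2\alpha\beta .$$

Let $\sigma=\|\alpha\|_2\|\beta\|_2+\|W\|_2$. By Chebyshev's inequality, $|W|+2\alpha\beta<h/2$ outside a set of measure $O(\sigma^2/h^2)$. Where this holds,
$$H(Z-h)\le H(\Phi+U+V+W)\le H(Z+h).$$
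Shifting $\Phi$, $\Phi+\tilde U$ or $\Phi+\tilde V$ by $\pm h$ changes the corresponding integral by $O(h)$, as we see by integrating in $s_1$ or $t_1$. Take $h=\sigma^{2/3}$ and absorb the shifts into $\Psi$.

We may therefore assume $W=0$, $U=U(s,t_2)$ and $V=V(s_2,t)$, with Lipschitz constants $O(\beta)$ and $O(\alpha)$. Since $w$ has an absolutely convergent Fourier series, we may also replace it by $u(s)v(t)$ on $Q\times Q$, where $|u|,|v|\le1$. For Borel sets $S,T\subset Q$, put
$$J(S,T)=\int_S\int_Tuv\,\Delta\,dt\,ds .$$
It remains to show that $|J(Q,Q)|\lesssim(\|\alpha\|_2\|\beta\|_2)^{2/3}$.

*Step 2: Fourier estimates.* The operator on $L^2[-1,1]$ with kernel $e^{i\lambda\Psi}$ has norm $O((1+|\lambda|)^{-1/2})$. Indeed, insert a smooth cutoff in $t_2$ and compose the operator with its adjoint. Two integrations by parts bound the resulting kernel by $C(1+|\lambda||s_2-s_2'|)^{-2}$, and Schur's test applies.

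For $G(s_2,t_2)=\sum_{j\ge0}G_j(s_2)\cos(\pi j(t_2+1)/2)$, define $\|G\|_*=\sum_j\|G_j\|_2$. Splitting the sum at an optimal index and using Cauchy–Schwarz gives
$$\|G\|_*^2\lesssim\|G\|_2\big(\|G\|_2+\|\partial_{t_2}G\|_2\big).\tag{2}$$
Define $\|\cdot\|_{**}$ in the same way with the variables exchanged. Applying the operator bound term by term yields
$$\Big|\iint e^{i\lambda\Psi}G\tilde G\,ds_2\,dt_2\Big|\lesssim(1+|\lambda|)^{-1/2}\|G\|_*\|\tilde G\|_{**}.\tag{3}$$

Let $\mathsf k$ be the probability density proportional to $(\sin(x/4)/x)^4$. It is bounded below on $[-1,1]$, and its Fourier transform is supported there. For any real Borel function $\tau$ with $|\tau|\le B$, majorising $\mathbf 1_{|\lambda|\le L}$ by $C\mathsf k(\lambda/L)$ gives
$$\int_{-L}^L\Big|\int\psi(x)e^{i\lambda(x+\tau(x))}dx\Big|^2d\lambda\lesssim L\iint_{|x-x'|\le2B+1/L}|\psi(x)\psi(x')|\,dx\,dx'\lesssim(1+LB)\|\psi\|_2^2.\tag{4}$$

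Suppose $\beta\le B$ on $S$. Define
$$G^0_\lambda=\int\mathbf 1_Su\,e^{i\lambda s_1}ds_1,\qquad G^1_\lambda=\int\mathbf 1_Su\,e^{i\lambda(s_1+U)}ds_1,\qquad N_L(G)^2=\int_{-L}^L\|G_\lambda\|_*^2\,d\lambda .$$
For all $L>0$ we claim
$$N_L(G^0)+N_L(G^1)\lesssim(1+LB)|S|^{1/2},\tag{5}$$
$$N_L(G^1-G^0)\lesssim L\|\beta\mathbf 1_S\|_2\quad\text{if }LB\le1,\tag{6}$$
$$N_L(G^1-G^0)\lesssim LB|S|^{1/2}.\tag{7}$$

To see this, note that (4) gives, for $j=0,1$,
$$\int_{-L}^L\|G^j_\lambda\|_2^2\,d\lambda\lesssim(1+LB)|S|,\qquad\int_{-L}^L\|\partial_{t_2}G^j_\lambda\|_2^2\,d\lambda\lesssim L^2(1+LB)\|\beta\mathbf 1_S\|_2^2.$$
With (2), these prove (5). Since $e^{i\lambda U}-1=i\lambda U\int_0^1e^{i\lambda xU}dx$, the second bound also holds for $\int_{-L}^L\|G^1_\lambda-G^0_\lambda\|_2^2\,d\lambda$. This proves (6). Finally, (7) follows from (6) if $LB\le1$ and from (5) otherwise. The symmetric estimates hold for $V$, $\alpha$ and $T$.

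*Step 3: smoothing.* Convolve $H$ with $h^{-1}\mathsf k(\cdot/h)$. The error at $x$ is $O((1+|x|/h)^{-3})$. Fourier inversion gives
$$|J(S,T)|\lesssim\int_{|\lambda|\le1/h}\Big|\int_S\int_Tuv\,e^{i\lambda\Phi}(e^{i\lambda U}-1)(e^{i\lambda V}-1)\Big|\frac{d\lambda}{|\lambda|}+\mathcal C(h),\tag{8}$$
where
$$\mathcal C(h)=\max_Z\sup_y\big|\{(s,t)\in S\times T:|Z-y|\le h\}\big|$$
and $Z$ ranges over $\Phi$, $\Phi+U$, $\Phi+V$ and $\Phi+U+V$. We use (8) in two ways, always with $\beta\le B\le1$ on $S$.

First suppose $\alpha\le h$ on $T$. Then $|V|\le h$, and integration in $t_1$ gives $\mathcal C(h)\lesssim h|S|$. Apply (3), with (7) on $S$ and (6) on $T$. The range $L/2<|\lambda|\le L$ contributes $O(L^{1/2}B|S|^{1/2}\|\alpha\|_2)$ to (8). Summing over $L=2^{-j}/h$ gives
$$|J(S,T)|\lesssim h|S|+h^{-1/2}B|S|^{1/2}\|\alpha\|_2.\tag{9}$$

Next suppose $\alpha\le A\le B$ on $T$, and let $h\le A$. Using (7) on both sets, the integral in (8) is $O(ABh^{-1/2}(|S||T|)^{1/2})$. Majorising an interval by a multiple of $\mathsf k$, and then using (3) and (5), gives
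$$\begin{aligned}\mathcal C(h)&\lesssim h\max_Z\int_{|\lambda|\le1/h}\Big|\int_S\int_Te^{i\lambda Z}\Big|d\lambda\\&\lesssim h(|S||T|)^{1/2}\sum_{L=1,2,4,\dots;\ L\le2/h}L^{-1/2}(1+LA)(1+LB)\\&\lesssim(|S||T|)^{1/2}(h+ABh^{-1/2}).\end{aligned}$$
Choosing $h=\min\{A,(AB)^{2/3}\}$, we obtain
$$|J(S,T)|\lesssim(|S||T|)^{1/2}\big\{(AB)^{2/3}+A^{1/2}B\big\}.\tag{10}$$

*Step 4: summation.* For dyadic $A,B\le1/4$, let
$$T_A=\{A/2<\alpha\le A\},\qquad S_B=\{B/2<\beta\le B\}.$$
Points where $\alpha\beta=0$ contribute nothing, so assume $\|\alpha\|_2\|\beta\|_2>0$. We treat the pairs $A\le B$; the others are handled symmetrically. Put
$$\mu_B=\min(1,\|\beta\|_2^2/B^2),\qquad h_B=(\|\alpha\|_2B\mu_B^{-1/2})^{2/3}.$$
Then $|S_B|\lesssim\mu_B$ and $|T_A|^{1/2}\lesssim\min(1,\|\alpha\|_2/A)$.

Apply (9), with $h=h_B$, to $S_B$ and the union of the $T_A$ with $A\le\min(B,h_B)$. The result is $O((\|\alpha\|_2B\mu_B)^{2/3})$. For $h_B<A\le B$, apply (10) and use
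$$\sum_AA^{2/3}|T_A|^{1/2}\lesssim\|\alpha\|_2^{2/3},\qquad\sum_{A>h_B}A^{1/2}|T_A|^{1/2}\lesssim\|\alpha\|_2h_B^{-1/2}.$$
The total is at most a constant times
$$\|\alpha\|_2^{2/3}\sum_BB^{2/3}\big(\mu_B^{2/3}+\mu_B^{1/2}\big)\lesssim\|\alpha\|_2^{2/3}\|\beta\|_2^{2/3},$$
because the summands decay geometrically on both sides of $B=\|\beta\|_2$. ∎

## 3. Dimension-free displacement estimates

### 3.1 The size error as a mixed difference

Fix independent couplings. In Sections 3 and 4, write $a,b,\kappa$ for their costs and $\omega=ab+\kappa$. We may assume $a,b>0$. Since $E_3=-E_1-E_2$, including $j=3$ in the costs changes them only by absolute factors.

Let $d_j=\operatorname{rank}P_j$. Exchanging $P_2$ and $P_3$ if necessary, assume $q:=d_2\le r:=d_3$. Then $r\ge2$. If $d_1=0$, omit all terms with index 1.

Take an independent $\varrho\sim\chi_n$, and put $y=\varrho\xi$, $y^*=\varrho\xi^*$ and $\delta=y-y^*$. Then $y^*\sim N(0,I_n)$. Define $x(\mathbf P,y)\in\mathbb R^3$ by $x_j=|P_jy|$, with one exception.

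If $q=1$, write $P_2=uu^\top$ and $P_2^*=u^*u^{*\top}$ with $\langle u,u^*\rangle\ge0$, and multiply both vectors by a common independent fair sign. Regard these vectors as part of the designs, and use the *signed* coordinate $x_2=\langle u,y\rangle$. If $\psi$ is the angle between $u$ and $u^*$, then $E_2^2$ is $\sin^2\psi$ times the projection onto their span. Hence $|\langle u-u^*,v\rangle|\le\sqrt2|E_2v|$ for every $v$.

Put $\mathcal J=\{3\}$ if $q=1$, and $\mathcal J=\{2,3\}$ otherwise.

Fix $\theta\in(0,\pi/2)$ and let $f(x)=x_2\cos\theta-x_3\sin\theta$. Superscripts $00,10,01,11$ denote evaluation at $(\mathbf P^*,y^*)$, $(\mathbf P,y^*)$, $(\mathbf P^*,y)$ and $(\mathbf P,y)$ respectively.

By rotational invariance, $x^{00},x^{10},x^{01}$ have the same *nominal law*. Its coordinates are independent $\chi_{d_j}$ variables, except that a signed coordinate is standard normal. Set
$$\Delta=H(f^{11})-H(f^{10})-H(f^{01})+H(f^{00}).$$
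Then $\mathbb E\Delta=\mathbb P(f^{11}>0)-\mathbb P(f^{00}>0)$. It suffices to prove, uniformly in $\theta$, that
$$|\mathbb E\Delta|\lesssim\omega^{2/3}.\tag{11}$$
Indeed, the events $\{|x_2|>x_3\tan\theta\}$ are the tails of $\mathsf F$ or $1/\mathsf F$. Their probability is $\mathbb P(f>0)$, or twice that in the signed case. Letting $\theta\downarrow0$ in (11) also shows that $0/0$ occurs with probability $O(\omega^{2/3})$.

### 3.2 A local scale

Define
$$\Lambda(x)=1+\sum_j\big||x_j|-\sqrt{d_j}\big|,\qquad\ell(x)=\Lambda(x)^{-2}\min\Big(1,\min_{j\in\mathcal J}x_j\Big).$$
Both functions are $O(1)$-Lipschitz. Directly from the definitions,
$$|x_j|\le\Lambda\sqrt{d_j},\qquad\sqrt{d_j}\le\Lambda(1+|x_j|),\qquad\text{and}\qquad\ell\sqrt{d_j}\le2x_j/\Lambda\ \text{ for }j\in\mathcal J.\tag{12}$$

The $\chi_d$ density $\pi_d$ is bounded uniformly in $d$, by Stirling's formula. It has mode $\sqrt{d-1}$ and satisfies $(\log\pi_d)''\le-1$. Thus $\pi_d(x)\lesssim e^{-(x-\sqrt d)^2/4}$. For $d\ge2$, the function $\pi_d(x)/x=\pi_{d-1}(x)/\mathbb E\chi_{d-1}$ obeys the same bound. Consequently, for fixed $m\ge0$, the nominal density $\pi$ satisfies
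$$\int\Lambda^m\ell^{-1}\pi\,dx_1\le C_m\exp\big\{-c(x_2-\sqrt q)^2-c(x_3-\sqrt r)^2\big\}.\tag{13}$$
The right side has a uniformly bounded integral over every line. Therefore
$$\text{the nominal law of }f\text{, weighted by }\Lambda^m/\ell\text{, has density at most }C_m.\tag{14}$$
Also, every fixed moment of $\Lambda$ is bounded under the nominal law.

### 3.3 Sizes of the displacements

Conditionally on all variables so far, let $g$ be a uniform unit vector in $\operatorname{Im}P_3^*\cap(y^*)^\perp$. Define
$$\begin{aligned}\alpha&=\sum_j\Big(|x_j^{01}-x_j^{00}|+d_j^{-1/2}|P_j^*\delta|\Big),\\ \beta&=\sum_j\Big(\|E_j\|_{\rm F}+\sum_l|E_jP_l^*y^*|+x_3^{00}|E_jg|\Big),\\ \gamma&=\sum_j|E_j\delta|.\end{aligned}$$
Clearly $\mathbb E\gamma^2\lesssim\kappa^2$.

**Lemma 6.** For $i=0,1$,
$$\mathbb E(\beta^2\mid x^{i0})\lesssim b^2(\Lambda^{i0})^2,\qquad\mathbb E(\alpha^2\mid x^{0i})\lesssim a^2(\Lambda^{0i})^6.$$

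**Proof.** The vector $x^{i0}$ is independent of the two designs. Given the designs and $x^{i0}$, the second-moment matrix of $y^*$ has eigenvalues $(x_l^{i0})^2/d_l\le(\Lambda^{i0})^2$. Averaging $|E_jg|^2$ over $g$ gives at most $\|E_j\|_{\rm F}^2/(r-1)$. These facts prove the first bound.

Since $\alpha$ is symmetric in $y,y^*$, it suffices to prove the second bound for $i=0$. Let $\psi\in[0,\pi]$ be the angle between $y$ and $y^*$, so that $\mathbb E\psi^2\lesssim a^2$. By Haar invariance, we may regard $\mathbf P^*$ as fixed, take $y^*$ Gaussian and independent of $\psi$, and write
$$y=y^*\cos\psi+|y^*|\zeta\sin\psi,$$
where $\zeta$ is conditionally uniform on the unit sphere of $(y^*)^\perp$.

Condition on $y^*,\psi$, and let $\|\cdot\|_2$ denote the conditional $L^2$ norm. Abbreviate $x=x^{00}$, $x'=x^{01}$ and $\tilde x_j=|y^*||P_j^*\zeta|$. The variable $n|P_j^*\zeta|^2$ has mean $d_j+O(1)$. Its variance is $O(d_j)$, by the spherical moment bound
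$$\operatorname{Var}(\zeta^\top M\zeta)\le2\|M\|_{\rm F}^2/(n^2-1)\qquad(M\text{ symmetric}).$$
Since $\big||y^*|-\sqrt n\big|\le\Lambda$, it follows that
$$\|\tilde x_j\|_2\lesssim\Lambda\sqrt{d_j},\qquad\|\tilde x_j^2-x_j^2\|_2\lesssim\Lambda^2\sqrt{d_j}.$$
Now $|P_j^*\delta|\le\psi(|x_j|+\tilde x_j)$, and
$$x_j'^2-x_j^2=\sin(2\psi)|y^*|\langle P_j^*y^*,\zeta\rangle+\sin^2\psi\,(\tilde x_j^2-x_j^2).$$
Both quantities therefore have norm $O(\psi\Lambda^2\sqrt{d_j})$. For an unsigned coordinate,
$$(1+x_j)|x_j'-x_j|\le|P_j^*\delta|+|x_j'^2-x_j^2|,$$
so (12) gives $\|x_j'-x_j\|_2\lesssim\psi\Lambda^3$. For a signed coordinate, $|x_2'-x_2|=|P_2^*\delta|$ and $d_2=1$. Squaring and averaging completes the proof. ∎

We shall repeatedly use the following inequality for Euclidean vectors:
$$\big||z+u+v+w|-|z+u|-|z+v|+|z|\big|\le|w|+8|v|\min(1,|u|/|z|).\tag{15}$$
To prove it, remove $w$ by the triangle inequality. The remaining expression is at most $2\min(|u|,|v|)$, which suffices unless $|u|,|v|\le|z|/4$. In that case, integrate the Hessian of the norm over the parallelogram, where its operator norm is at most $2/|z|$.

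Put
$$U=f^{10}-f^{00},\qquad V=f^{01}-f^{00},\qquad W=f^{11}-f^{10}-f^{01}+f^{00}.$$
From the definitions,
$$|x^{01}-x^{00}|\le\alpha,\qquad|x^{10}-x^{00}|\lesssim\beta,\qquad|x^{11}-x^{01}|\lesssim\beta+\gamma.\tag{16}$$
Apply (15) with $(z,u,v,w)=(P_j^*y^*,E_jy^*,P_j^*\delta,E_j\delta)$. A signed coordinate is bilinear and contributes only $O(\gamma)$. We get
$$|W|\lesssim\gamma+\alpha\sum_{j\in\mathcal J}\sqrt{d_j}\min(1,\beta/x_j^{00}).$$
By (12), this implies both
$$|W|\lesssim\gamma+\alpha\beta/\ell^{00}\qquad\text{and}\qquad|W|\lesssim\gamma+\Lambda^{00}\alpha(1+\beta).\tag{17}$$

### 3.4 Large displacements

**Lemma 7.** For each fixed $c>0$, the event
$$\mathcal E_c=\{\Delta\ne0,\ \alpha+\beta\ge c\,\ell^{00}\}\cup\{c|f^{00}|\le\gamma\}$$
has probability at most $C_c\,\omega^{2/3}$.

**Proof.** Constants here may depend on $c$. For $(i,j)\ne(1,1)$, (14) and Chebyshev's inequality give
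$$\mathbb P(|f^{ij}|\le C\gamma)\lesssim\inf_{h>0}(h+\kappa^2/h^2)\lesssim\kappa^{2/3}.$$
Discard these events, with $C$ sufficiently large.

Suppose $\Delta\ne0$ and $\alpha\gtrsim\ell^{00}$. For some $i$ we have $H(f^{1i})\ne H(f^{0i})$. By (16), $|f^{0i}|\lesssim\beta$ and $\ell^{0i}\lesssim\alpha$. For any $h>0$, the probability of this case is at most
$$\mathbb P(\beta>h)+C\sum_i\mathbb E\big[\alpha/\ell^{0i};\ |f^{0i}|\le Ch\big]\lesssim b^2/h^2+ah,$$
by Lemma 6 and (14). Taking $h=(b^2/a)^{1/3}$ gives $O((ab)^{2/3})$.

Suppose instead that $\Delta\ne0$ and $\beta\gtrsim\ell^{00}$. For some $i$ we have $H(f^{i1})\ne H(f^{i0})$. By (16) and (17),
$$|f^{i0}|\lesssim\Lambda^{00}\alpha(1+\beta),\qquad\ell^{i0}\lesssim\beta.$$
The event $\Lambda^{00}\alpha>h$ has probability $O(a^2/h^2)$. Outside it, either $|f^{i0}|\lesssim h$ or $|f^{i0}|\lesssim h\beta$. The first possibility contributes at most
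$$C\,\mathbb E[\beta/\ell^{i0};\ |f^{i0}|\le Ch]\lesssim bh.$$
By conditional Chebyshev and (14), the second contributes at most
$$C\,\mathbb E\big[(\Lambda^{i0})^2\min\{1,(hb/f^{i0})^2\}\big]\lesssim bh.$$
Take $h=(a^2/b)^{1/3}$. ∎

## 4. Proof of Theorem 1

### 4.1 Localisation near the critical angle

Write $x^{00}=(z,R\sin\varphi,R\cos\varphi)$. Here $\varphi\in[-\pi/2,\pi/2]$ in the signed case, and $\varphi\in[0,\pi/2]$ otherwise. The angle is independent of $(z,R)$; call its density $\rho$. Note that $f^{00}=R\sin(\varphi-\theta)$.

Given $(z,R)$, let $\Lambda_\theta,\ell_\theta$ be the values of $\Lambda,\ell$ at $(z,R\sin\theta,R\cos\theta)$. For a sufficiently small absolute constant $c_0$, set
$$\eta=c_0\ell_\theta/R,\qquad M=\eta\rho(\theta).$$
Then $\eta\le c_0\cos\theta$, and also $\eta\le c_0\sin\theta$ if $q\ge2$. By (12), $\eta\sqrt r\le2c_0$. For $|\varphi-\theta|\le20\eta$, the quantities $\Lambda$, $\ell$ and $x_j$ ($j\in\mathcal J$) are comparable to their values at $\theta$.

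The derivatives of $v\mapsto\log\rho(\theta+\eta v)$ of orders 1 to 5 are bounded for $|v|\le20$. To check this, note that $\rho$ is proportional to the product of the nominal densities of $x_2$ and $x_3$, evaluated at $R\sin\varphi$ and $R\cos\varphi$. For an unsigned coordinate, (12) gives
$$|(\log\pi_d)'(x)|\le\Lambda(1+\sqrt d/x)+1/x\lesssim\ell^{-1},\qquad|(\log\pi_d)^{(j)}(x)|\lesssim1+d/x^j\lesssim\ell^{-j}\quad(2\le j\le5).$$
The bounds $O(\ell^{-j})$ also hold for the normal density of a signed coordinate. All positive-order $v$-derivatives of $R\sin(\theta+\eta v)$ and $R\cos(\theta+\eta v)$ are bounded by $\ell_\theta$. The chain rule proves the claim.

Fix a smooth $\chi:\mathbb R\to[0,1]$, equal to 1 on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$. Put $\chi_\theta=\chi((\varphi-\theta)/\eta)$.

If $\chi_\theta<1$, then $\eta/4<|\varphi-\theta|\le\pi/2+\theta$, so $|f^{00}|\gtrsim R\eta\gtrsim\ell_\theta$. Moreover, $\ell$ is Lipschitz and is even in a signed coordinate. Hence
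$$\ell^{00}\le\ell_\theta+CR\big||\varphi|-\theta\big|\lesssim\ell_\theta+|f^{00}|\lesssim|f^{00}|.$$
If also $\Delta\ne0$, then (16) gives $|f^{00}|\lesssim\alpha+\beta+\gamma$, so $\mathcal E_c$ occurs for an absolute $c$. By Lemma 7,
$$\mathbb E[(1-\chi_\theta)|\Delta|]\lesssim\omega^{2/3}.\tag{18}$$

### 4.2 Two parameters for the design and two for the errors

Keep $(z,R)$ fixed. Choose a reference design $\mathbf P^\circ$ and orthonormal vectors
$$e_1\in\operatorname{Im}P_1^\circ,\qquad e_2\in\operatorname{Im}P_2^\circ,\qquad e_3,e_4\in\operatorname{Im}P_3^\circ.$$
This uses $r\ge2$. In the signed case, $e_2$ is the chosen orientation. If $d_1=0$, omit $e_1$ and $z$.

Let $O_{jk}(\tau)$ be the rotation through $\tau$ taking $e_j$ towards $e_k$. With $N=\sqrt{1+t_2^2}$, define
$$O(s)=O_{23}(\eta s_1)O_{24}(\eta s_2),\qquad\mathbf P^\circ(s)=O(s)\mathbf P^\circ O(s)^\top,$$
$$y^\circ(t)=ze_1+R\,O_{23}(-\eta t_1)\Big(e_2\sin\theta+\frac{e_3+t_2e_4}{N}\cos\theta\Big).$$
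All motion takes place in $\mathcal S=\operatorname{span}(e_2,e_3,e_4)$. The pair $(\mathbf P^\circ(s),y^\circ(t))$ has the prescribed $z$ and $R$. Writing $\tau=s_1+t_1$, its angle satisfies
$$\sin\varphi=\cos(\eta s_2)\Big\{\sin\theta\cos(\eta\tau)+\frac{\cos\theta\sin(\eta\tau)}N\Big\}+\frac{t_2\cos\theta\sin(\eta s_2)}N.$$

Put $v=(\varphi-\theta)/\eta$. Subtract $\sin\theta$ and divide by $\eta\cos\theta$. As $\eta/\cos\theta\le c_0$, the left side becomes $v+O(c_0)$ and the right side becomes $(\tau+s_2t_2)/N+O(c_0)$. Both error bounds hold in $C^6$ on bounded sets. Therefore
$$v=(\tau+s_2t_2)/N+O(c_0)\quad\text{in }C^6\big(\{|\tau|\le10,\ |s_2|,|t_2|\le2\}\big).$$
We now fix $c_0$ sufficiently small. The implicit function theorem gives, on $Q\times Q$,
$$R\sin(\varphi-\theta)=\ell_\theta\,m(s,t)\,\Phi(s,t),\qquad\Phi=s_1+t_1+\Psi(s_2,t_2).\tag{19}$$
Here $m\asymp1$ has bounded first derivatives, and $\Psi=s_2t_2+O(c_0)$ in $C^4([-2,2]^2)$.

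Let $\phi$ be a fixed smooth probability density supported in $[-\frac1{10},\frac1{10}]$. On $Q\times Q$, put
$$w=\phi(s_1)\phi(s_2)\phi(t_2)\,\chi(v)\,\frac{\partial v}{\partial t_1}\,\frac{\rho(\theta+\eta v)}{\rho(\theta)}.$$
This function is supported in the interior of $Q\times Q$. Thus $\Psi$ and $w$ satisfy the hypotheses of Proposition 5 with an absolute $K$. Changing variables from $t_1$ to $v$ shows that $\varphi$ maps the measure $Mw\,ds\,dt$ to $\chi_\theta\,\rho(\varphi)\,d\varphi$.

Let $g^\circ(s,t)$ be a unit vector in $\mathcal S$ orthogonal to $O(s)e_2$ and $y^\circ(t)$. The law of $(\mathbf P^*,y^*,g)$ is invariant under $O(n)$, which acts transitively on the triples with a given $x^{00}$. Its conditional law given $x^{00}$ is therefore obtained by applying a Haar matrix $\Gamma$ to any such triple. In particular, we may use $(\mathbf P^\circ(s),y^\circ(t),g^\circ(s,t))$.

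Realise $\mathbf P$ as a measurable function of $(\mathbf P^*,\upsilon_1)$, and $y$ as a measurable function of $(y^*,\upsilon_2)$, using independent uniform variables $\upsilon_1,\upsilon_2$. Given $(z,R,\Gamma,\upsilon_1,\upsilon_2)$, all our variables become functions of $(s,t)$. **Both designs depend only on $s$, and both error vectors depend only on $t$.**

Write $\mathbb E'$ for expectation given $(z,R)$. For a bounded function $G$ of our variables,
$$\mathbb E'[\chi_\theta G]=M\,\mathbb E'\iint wG\,ds\,dt.\tag{20}$$
On $Q\times Q$ we have $|v|\le4$, $\partial v/\partial t_1\asymp1$ and $\rho(\theta+\eta v)\asymp\rho(\theta)$. So for every $G\ge0$,
$$M\,\mathbb E'\iint_{Q\times Q}G\,ds\,dt\lesssim\mathbb E'\big[G;\ |\varphi-\theta|\le4\eta\big].\tag{21}$$

### 4.3 Regularity of the displacements

**Lemma 8.** For all $s,s',t,t'\in Q$,
$$\beta(s,t')\lesssim\beta(s,t),\qquad|U(s,t')-U(s,t)|\lesssim\beta(s,t)|t'-t|,$$
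$$\alpha(s',t)\lesssim\alpha(s,t),\qquad|V(s',t)-V(s,t)|\lesssim\alpha(s,t)|s'-s|.$$

**Proof.** Unmarked quantities are evaluated at $(s,t)$, and $x=x^{00}$.

Let $\nu=y^*(t')-y^*(t)$. By construction,
$$P_1^*\nu=0,\qquad|P_2^*\nu|\lesssim\ell_\theta|t'-t|,\qquad|P_3^*\nu|\lesssim x_3|t'-t|.$$
Both $P_3^*\nu$ and $g(s,t')$ lie in the plane $\Gamma\mathcal S\cap\operatorname{Im}P_3^*$. This plane has the orthogonal basis $P_3^*y^*$, $x_3g$, whose members both have length $x_3$. The definition of $\beta$ therefore gives
$$|E_jP_l^*\nu|\lesssim\beta|t'-t|,\qquad x_3(s,t')|E_jg(s,t')|\lesssim\beta.$$
This proves the first assertion.

For the second, apply (15) to $(P_j^*y^*,E_jy^*,P_j^*\nu,E_j\nu)$, using $|P_j^*\nu|\lesssim x_j|t'-t|$ for $j\in\mathcal J$. A signed coordinate contributes only $O(|E_2\nu|)$.

Changing $s$ to $s'$ has the same effect on $\alpha$ and $V$ as applying a rotation $I+L$ to both $y$ and $y^*$. Here $\|L\|_{\rm op}\lesssim\eta|s'-s|$ and $LP_1^*=P_1^*L=0$. Since $|(P_2^*+P_3^*)\delta|\le\sqrt r\,\alpha$ and $\eta\sqrt r\lesssim1$,
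$$|L\delta|\lesssim\alpha|s'-s|,\qquad|Ly^*|\lesssim\ell_\theta|s'-s|.$$
For $j\in\mathcal J$, apply (15) to $(P_j^*y^*,P_j^*Ly^*,P_j^*\delta,P_j^*L\delta)$. By (12), the change in $x_j^{01}-x_j^{00}$ is at most
$$C\alpha|s'-s|\big(1+\ell_\theta\sqrt{d_j}/x_j\big)\lesssim\alpha|s'-s|.$$
For a signed coordinate the change is at most $|L\delta|$, and for $j=1$ it is zero. Each $|P_j^*\delta|$ also changes by at most $|L\delta|$. This proves the last two assertions. ∎

### 4.4 Conclusion

By Lemma 8, $\alpha\asymp\bar\alpha(t):=\alpha(0,t)$ and $\beta\asymp\bar\beta(s):=\beta(s,0)$. For a small absolute $c_1$, let
$$S=\{\bar\beta\le c_1\ell_\theta\},\qquad T=\{\bar\alpha\le c_1\ell_\theta\}.$$
Outside $S\times T$ we have $\alpha+\beta\gtrsim\ell^{00}$. By (20) and Lemma 7, this part contributes $O(\omega^{2/3})$ to $\mathbb E[\chi_\theta\Delta]$.

Apply Proposition 5 to $\Phi$ and the three functions
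$$\frac{U\mathbf 1_S(s)}{\ell_\theta m},\qquad\frac{V\mathbf 1_T(t)}{\ell_\theta m},\qquad\frac{W\mathbf 1_{S\times T}}{\ell_\theta m}.$$
Its hypotheses hold with the bounds $C\bar\beta\mathbf 1_S/\ell_\theta$ and $C\bar\alpha\mathbf 1_T/\ell_\theta$, by (16) and Lemma 8. These bounds are at most $1/4$ when $c_1$ is small. By (19), the resulting mixed difference is exactly $\Delta\mathbf 1_{S\times T}$. Using the first bound in (17), we obtain
$$\Big|\iint_{S\times T}w\Delta\Big|\lesssim\Big(\frac{\|\alpha\|_2\|\beta\|_2}{\ell_\theta^2}+\frac{\|\gamma\|_2}{\ell_\theta}\Big)^{2/3},$$
with norms on $Q\times Q$.

The event in (21) has conditional probability $O(M)$. So (21) and Lemma 6 give
$$\mathbb E'\|\alpha\|_2^2\lesssim a^2\Lambda_\theta^6,\qquad\mathbb E'\|\beta\|_2^2\lesssim b^2\Lambda_\theta^2,\qquad M\,\mathbb E'\|\gamma\|_2^2\lesssim\mathbb E'\gamma^2.$$
Hölder's inequality now yields
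$$M\,\mathbb E'\Big|\iint_{S\times T}w\Delta\Big|\lesssim\frac{M\Lambda_\theta^3}{\ell_\theta^{4/3}}(ab)^{2/3}+\Big(\frac M{\ell_\theta}\Big)^{2/3}(\mathbb E'\gamma^2)^{1/3}.\tag{22}$$
Finally, $M/\ell_\theta=c_0\rho(\theta)/R$. By polar coordinates and (13),
$$\mathbb E\frac{M\Lambda_\theta^3}{\ell_\theta^2}=c_0\iint\big(\Lambda^3\ell^{-1}\pi\big)(z,R\sin\theta,R\cos\theta)\,dz\,dR\lesssim1.$$
Average (22), using $\ell_\theta\le1$ and applying Hölder's inequality to the last term. The result is $O((ab)^{2/3}+\kappa^{2/3})$. Together with (18), this proves (11). Taking the infimum over couplings proves Theorem 1. ∎

## 5. Proofs of the corollaries

From now on, $a,b,\omega$ have their original meanings.

**Proof of Corollary 2.** Use optimal couplings, and put
$$\Sigma=\mathbb E(\xi-\xi^*)(\xi-\xi^*)^\top,\qquad\Xi=\mathbb E(E_1^2+E_2^2).$$
Then $\operatorname{tr}\Sigma=a^2$, $\operatorname{tr}\Xi=b^2$ and $\hat\kappa^2=n\operatorname{tr}(\Sigma\Xi)$.

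(a) These identities give $\hat\kappa\le\sqrt n\,ab$.

(b) Average the relevant optimal coupling over the group. This preserves its marginals and its cost. A symmetric matrix commuting with an irreducible action is scalar, so $\Sigma=a^2I/n$ or $\Xi=b^2I/n$. In either case $\hat\kappa=ab$.

(c) We have $C_X,C_\varepsilon\ge1$, and
$$\Sigma\preceq2(\mathbb E\xi\xi^\top+I/n),\qquad E_j^2\preceq2(P_j+P_j^*).$$
Hence $\|\Sigma\|_{\rm op}\le4C_\varepsilon/n$ and $\|\Xi\|_{\rm op}\le4C_Xp/n$, so $\hat\kappa\le2A_0$. Also $a^2\le2$ and $b^2\le2p$, so $ab\le\sqrt2A_0$. Thus $\omega\le4A_0$, and Theorem 1 applies.

If $n-p_0=2$, define $f$ with unsigned coordinates. Its nominal density is bounded by an absolute constant. Moreover,
$$\mathbb E|f^{11}-f^{01}|^2\lesssim C_\varepsilon b^2,\qquad\mathbb E|f^{11}-f^{10}|^2\le na^2\le2pa^2,$$
because $n=p+1$. Chebyshev's inequality gives $D\lesssim\inf_h(h+A_0^2/h^2)\lesssim A_0^{2/3}$. ∎

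**Proof of Corollary 3.** Call the two distances $w_X$ and $w_\varepsilon$. Couple the errors and the covariate rows optimally and independently to a Gaussian vector $\varepsilon^*$ and a Gaussian matrix $Z$ with rows $z_i$. A subscript $c$ denotes centring.

The normalised centred error vectors differ by at most $2|\varepsilon-\varepsilon^*|/|\varepsilon_c^*|$. For each $i$, $|\varepsilon_c^*|^2$ dominates the centred sum of squares with observation $i$ removed. That sum is a $\chi^2_{n-2}$ variable independent of the $i$th coupled pair. Since $n\ge5$,
$$a^2\le\frac{4n}{n-4}w_\varepsilon^2\le20w_\varepsilon^2.$$

Let $\Pi$ and $\Pi^*$ project onto the column spaces of the centred covariate matrices $X_c$ and $Z_c$. They have equal rank, and $(I-\Pi)X_c=0$. Therefore
$$\|\Pi-\Pi^*\|_{\rm F}^2=2\|(I-\Pi)\Pi^*\|_{\rm F}^2\le2\sum_i(z_i-x_i)^\top(Z_c^\top Z_c)^{-1}(z_i-x_i).$$
Removing row $i$ decreases the centred Gram matrix to a Wishart matrix independent of $(x_i,z_i)$. Its inverse has mean $I/(n-p-2)$. Hence
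$$\mathbb E\|\Pi-\Pi^*\|_{\rm F}^2\le2nw_X^2/(n-p-2).$$
The same bound holds for the null covariates, so $b^2\lesssim nw_X^2/(n-p-2)$. Apply Corollary 2(b) in $\mathbf 1^\perp$. ∎

## 6. Proof of Theorem 4

Write $\varphi(\mathbf P,v)=\arctan(|P_2v|/|P_3v|)$. Parts (i) and (ii) move the mass of a short interval, as in [8, Proposition 3], but on the angular scale.

**(i)** Let $\xi=e$ be deterministic, and put $m=n-p_0$. The angle $\varphi(\mathbf P^*,e)$ is distributed as the angle of a pair of independent $\chi_{p-p_0}$ and $\chi_{n-p}$ variables. It therefore lies in an interval of length $O(m^{-1/2})$ with probability at least $1/2$. By subdivision, for every $h\le1/2$ there is an interval $I_h$ of probability $h$ and length $O(h/\sqrt m)$.

When $\varphi\in I_h$, rotate $\mathbf P^*$ in the plane spanned by $P_2^*e$ and $P_3^*e$ until $\varphi$ is the midpoint of $I_h$. Otherwise leave it unchanged. For the resulting design, $\mathsf F$ has an atom of mass $h$, so $D\ge h/2$.

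This coupling has $\hat b^2\lesssim h^3/m$, and
$$|E_je|\lesssim hm^{-1/2}|(I-P_1^*)e|\,\mathbf 1_{\{\varphi\in I_h\}}.$$
The variable $|(I-P_1^*)e|^2$ is independent of $\varphi$ and has mean $m/n$. Hence
$$\hat\kappa^2\le2n\sum_{j\le2}\mathbb E|E_je|^2+2\hat b^2\lesssim h^3.$$
Thus $\omega\lesssim h^{3/2}$. If $m\ge n/2$, then also $\sqrt n\,ab\lesssim h^{3/2}$. Take $h$ to be a small multiple of $\epsilon^{2/3}$.

**(ii)** Constants here depend on the fixed data. Let $\theta$ be the critical angle. For a deterministic design, rotate $\xi^*$ so as to increase $\varphi$ by $h$ whenever $\theta-h<\varphi<\theta$. The size rises by an amount comparable to $h$, and $a\lesssim h^{3/2}$.

Now suppose $\xi$ has finite support, and choose an atom $v_1$. On the event $\mathcal A_h=\{\theta-h<\varphi(\mathbf P^*,v_1)<\theta\}$, rotate $\mathbf P^*$ so as to increase this angle by $h$. Then $b\lesssim h^{3/2}$, and the atoms $\pm v_1$ contribute an excess comparable to $h$.

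For any other atom $v$, the decision changes only if $\mathcal A_h$ occurs and $|v^\top Bv|\lesssim h$, where $B=P_2^*\cos^2\theta-P_3^*\sin^2\theta$. We show that this has probability $o(h)$.

The conditional law of $B$ given $\mathcal A_h$ converges weakly to its law given $\varphi(\mathbf P^*,v_1)=\theta$. Under that law, $v_1^\top Bv_1=0$, and rotations fixing $v_1$ preserve the distribution. Thus $v^\top Bv$ is distributed as
$$2c_1c_2\,v_1^\top B\zeta+c_2^2\,\zeta^\top B\zeta,$$
with $B$ fixed, $c_2\ne0$, and $\zeta$ uniform on the unit sphere of $v_1^\perp$. Its even part is not identically zero, because a quadratic form of rank $n-p_0\ge3$ cannot vanish on a hyperplane. The polynomial is therefore nonzero almost surely. The portmanteau theorem gives the required $o(h)$ bound.

**(iii)** Let $\mathcal V$ be the set of primitive vectors $v\in\mathbb Z^3$ with $N/2<|v|\le N$, so that $|\mathcal V|\asymp N^3$. For primitive $u$ with $|u|\le N$, the planar lattice $L_u=\mathbb Z^3\cap u^\perp$ has covolume $|u|$. Two nonparallel members of $L_u\cap\mathcal V$ make an angle with sine at least $|u|/N^2$. Hence
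$$|L_u\cap\mathcal V|\lesssim N^2/|u|.\tag{23}$$

Call $v\in\mathcal V$ *good* if $L_v$ has no nonzero vector shorter than $\tau\sqrt N$. Summing (23) over $|u|<\tau\sqrt N$ shows that only $O(\tau^2N^3)$ vectors are not good.

For good $v$, the lattices $|v|^{-1/2}L_v$ lie in a compact family depending only on $\tau$. The standard count of primitive lattice points therefore gives, uniformly as $N\to\infty$,
$$|L_v\cap\mathcal V|=\Big(\frac6{\pi^2}+o(1)\Big)\frac{3\pi N^2}{4|v|}\ge N.$$
By (23), only $O(\tau^2N^4)$ orthogonal pairs involve a vector that is not good. For a small fixed $\tau$, there are consequently at least $cN^4$ orthogonal pairs of good vectors.

If $v,v'$ are good and nonparallel, then $|v\times v'|\ge\tau\sqrt N$. Their directions are thus $\tau N^{-3/2}$-separated. Starting from the uniform law on the sphere, collapse the cap of radius $\tau N^{-3/2}/3$ around each good direction to its centre. Let $X$ and $\varepsilon$ be independent with this law. Then
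$$a,b\lesssim N^{-3/2},\qquad D\ge\mathbb P(\mathsf F=0)\gtrsim N^4N^{-6}=N^{-2}.$$

**(iv)** Let $X$ and $\varepsilon$ be independent and uniform on the vertices of a regular $4N$-gon centred at the origin. Then $a,b\lesssim1/N$ and $\mathbb P(\mathsf F=0)=1/(2N)$. ∎
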